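\documentclass[reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\C}{\mathcal C}
\newcommand{\T}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\ot}{\otimes}
\newcommand{\sm}{\setminus}
\newcommand{\act}{\rightharpoonup}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Comod}{\mathbf{Comod}\mbox{-}}

\begin{document}

\title{Every tensor category comes from an action Hopf algebroid}
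\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which monoidal categories are categories of comodules over an action Hopf algebroid $R\#H$, where $H$ is an ordinary Hopf algebra and $R$ is a braided commutative Yetter-Drinfeld algebra. The criterion is a resolution property, so the result is a noncommutative form of Totaro's theorem on quotient stacks. It implies that every rigid abelian monoidal category over a field arises in this way, with no assumption on semisimplicity, growth or fibre functors. For all finite tensor categories a single Hopf algebra suffices, namely quantum $SL(2)$ at a square root of $-1$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Groupoids that come from a group action look special, but up to Morita equivalence they are very common. Totaro \cite{Tot} proved that a normal stack of finite type over a field, with affine stabilisers, is the quotient of an affine scheme by an affine algebraic group if and only if it has the \emph{resolution property}: every coherent sheaf is a quotient of a vector bundle. See \cite{Gro} for extensions. This reduces questions about such groupoids to equivariant geometry.

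The noncommutative counterpart of an action groupoid is the \emph{action Hopf algebroid} $R\#H$ of \cite{Lu,BrzMil}. It is built from a Hopf algebra $H$ with bijective antipode and a braided commutative Yetter-Drinfeld algebra $R$. Chemla, Gavarini and Kowalzig \cite{CGK} study this construction over a general bialgebroid and show that it commutes with linear duality and with the Drinfeld functors. They also recognise action bialgebroids up to isomorphism, provided that the acting bialgebroid and its coaction are supplied in advance \cite[Thm.~2.5]{CGK}. This leaves open how large the class is. We ask which bialgebroids are \emph{Morita equivalent} to some $R\#H$, in the sense of having a monoidally equivalent category of comodules, when no Hopf algebra is given.

Tannaka duality answers a weaker question. Beyond the symmetric case \cite{Del}, fusion categories are comodule categories of weak Hopf algebras \cite{Hay}, and locally finite rigid abelian categories are comodule categories of Hopf algebroids \cite{Hai}. These reconstructions do not exhibit an acting Hopf algebra. In the other direction, a suitable tensor functor out of the representations of a given quantum group yields a braided commutative Yetter-Drinfeld algebra \cite{BruNat,NesYam}. In the semisimple case this can be combined with the universal property of quantum $SL(2)$, as used in \cite{EtiOst,DeCYam}. Without semisimplicity, one has to construct the functor and also make its right adjoint exact. To our knowledge, no general result of this kind was available.

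Our main result is a complete answer. The resolution property that appears in it is given in Definition \ref{def:res}. For commutative Hopf algebroids it is the classical one.

\begin{theorem*}
A monoidal category is equivalent to $\Comod(R\#H)$ for some action Hopf algebroid $R\#H$ if and only if it is a Grothendieck monoidal category with the resolution property. In particular, a flat left bialgebroid is Morita equivalent to an action Hopf algebroid if and only if its comodules have the resolution property.
\end{theorem*}

This is Theorem \ref{thm:main} together with Corollary \ref{cor:bialgebroid}. For rigid abelian categories the criterion always holds, and for finite ones the Hopf algebra can be fixed once and for all (Theorems \ref{thm:tensor} and \ref{thm:finite}):

\begin{theorem*}
Let $\T$ be an essentially small rigid abelian monoidal category over a field $k$.
\begin{enumerate}
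\item There is an action Hopf algebroid $R\#H$ such that $\T$ is monoidally equivalent to the category of $R\#H$-comodules that are finitely generated projective over $R$.
\item If $\T$ is finite and $q\in k$ satisfies $q^2=-1$, one can take $H=\mathcal O_q(SL_2)$.
\end{enumerate}
\end{theorem*}

Thus every finite quantum groupoid, semisimple or not and whatever the dimensions of its representations, is Morita equivalent to an action groupoid of one and the same quantum group.

The proof constructs a noncommutative frame bundle. This is an algebra in the category over which all generating objects become free of one fixed rank, compatibly with duality. The crucial point is that this algebra is faithfully flat, although the prescribed rank is unrelated to the size of the objects. We prove it by a diamond lemma \cite{Ber} inside the category, modelled on Bichon's argument for Hopf-Galois objects over a field \cite{Bic}. As in Totaro's passage from quasi-affine to affine schemes, we enlarge the frame bundle so that it also splits epimorphisms. The remaining steps adapt Schneider's descent theorem \cite{Sch} and the Miyashita-Ulbrich action \cite{DoiTak}.

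The paper is arranged as follows. Section \ref{sec:covers} introduces the resolution property and proves two lemmas on tensor words. Section \ref{sec:frame} constructs the frame algebra, and Section \ref{sec:descent} extracts an action Hopf algebroid from it. Section \ref{sec:results} proves the theorems above. Our conventions for $R\#H$ are collected in the appendix.

\subsection*{Notation}
All categories and functors are linear over a field $k$, and monoidal categories are treated as strict. For an object $M$ and a vector space $W$, we write $M\ot W$ for the direct sum of $\dim W$ copies of $M$. Vector space factors are moved freely past all other factors. We often describe morphisms by formulas with elements. These never interchange two factors belonging to the category. Right coactions are written $m\mapsto m_{[0]}\ot m_{[1]}$, as in \cite{CGK}.

\section{Covers, cups and caps}\label{sec:covers}

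In this section we define the resolution property and encode it in tensor data. We then establish the two combinatorial facts on which the diamond lemma rests.

\subsection{The resolution property}
A \emph{Grothendieck monoidal category} is a Grothendieck abelian category $\C$ with a monoidal structure that preserves colimits in each variable and whose unit $\one$ is finitely generated. In particular, $\Hom(\one,-)$ preserves direct sums. We fix such a $\C$.

An object $V$ is \emph{rigid} if it has all iterated duals. This means that there are objects $V_i$ for $i\in\mathbb Z$, with $V_0=V$, and morphisms
\[
\ev_i\colon V_{i+1}\ot V_i\to\one,\qquad \coev_i\colon\one\to V_i\ot V_{i+1}
\]
satisfying the triangle identities. Tensoring with $V_i$ on either side has both adjoints, so it is exact. Rigid objects are finitely generated, and hence they form a set up to isomorphism.

A morphism $p=p_0\colon V\to\one$ has transposes $p_i\colon V_i\to\one$ for $i$ even and $p_i\colon\one\to V_i$ for $i$ odd. They are determined by
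\begin{equation}\label{eq:transposes}
\begin{aligned}
p_{i+1}&=(p_i\ot V_{i+1})\,\coev_i, & p_i&=\ev_i\,(p_{i+1}\ot V_i) && (i\text{ even}),\\
p_i&=(V_i\ot p_{i+1})\,\coev_i, & p_{i+1}&=\ev_i\,(V_{i+1}\ot p_i) && (i\text{ odd}).
\end{aligned}
\end{equation}
In each line the two equations are equivalent, by the triangle identities.

\begin{definition}\label{def:res}
A \emph{cover} is a morphism $p\colon V\to\one$, with $V$ rigid, such that $p_i$ is an epimorphism for all even $i$. We say that $\C$ has the \emph{resolution property} if
\begin{enumerate}
\item the rigid objects generate $\C$, and
\item for every epimorphism $M\to\one$ there is a morphism $V\to M$ whose composite with it is a cover.
\end{enumerate}
\end{definition}

\begin{rem}\label{rem:automatic}
Suppose that the double transposes of an epimorphism $V\to\one$, with $V$ rigid, are always epimorphisms. Then (1) implies (2). Indeed, $M$ is a quotient of a direct sum of rigid objects, and a finite subsum already maps onto $\one$. This applies to braided categories, where double transposes of $p$ are isomorphic to $p$.
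\end{rem}

Let $c\colon\one\to Y$ be a morphism such that $Y\ot-$ is exact. We call $c$ \emph{pure} if $c\ot M$ is a monomorphism for every object $M$. The snake lemma then shows that $\operatorname{coker}(c)\ot-$ is exact.

\begin{lemma}\label{lem:pure}
For a cover $p$, all $\coev_i$ and all $p_i$ with $i$ odd are pure. If $V$ is self-dual and $V\ot-$ is faithful, its coevaluation is pure.
\end{lemma}

\begin{proof}
Let $i$ be odd and $f\colon N\to M$. Under the bijection $\Hom(N,V_i\ot M)\simeq\Hom(V_{i+1}\ot N,M)$, the morphism $(p_i\ot M)f$ corresponds to $f(p_{i+1}\ot N)$. Since $p_{i+1}\ot N$ is an epimorphism, $p_i\ot M$ is a monomorphism. By the left column of \eqref{eq:transposes}, each $\coev_i$ is the first factor of a pure morphism, so it is pure.

In the self-dual case, $V\ot\coev\ot M$ is a split monomorphism. The exact faithful functor $V\ot-$ reflects monomorphisms.
\end{proof}

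\subsection{Tensor data}\label{ss:data}
We shall consider a set of letters, together with two sets of words of length one or two, called \emph{cups} and \emph{caps}. A \emph{model} $\Phi$ assigns an object $\Phi(x)$ to each letter, and hence a tensor product $\Phi(u)$ to each word $u$. It also assigns a morphism $\one\to\Phi(c)$ to each cup $c$ and a morphism $\Phi(d)\to\one$ to each cap $d$.

If a cup $c$ or a cap $d$ occurs at a given place in a word $u$, we write $u\sm c$ or $u\sm d$ for the word obtained by deleting that occurrence. Inserting a cup and deleting a cap are the \emph{elementary moves} $f\colon u\sm c\to u$ and $f\colon u\to u\sm d$. Each elementary move induces a morphism $\Phi(f)$.

There are two cases. In each we define a model $V$ in $\C$, and a model $\omega$ in vector spaces that sends every letter to a space $W$. The space $W$ has basis $(e_j)$ and dual basis $(e^j)$.

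\smallskip\noindent\textbf{Case I.}
Let $(p^a\colon V^a\to\one)_{a\in I}$ be a family of covers. The letters are symbols $x^a_i$ with $a\in I$ and $i\in\mathbb Z$. The cups are the words $x^a_ix^a_{i+1}$, and the letters $x^a_i$ with $i$ odd. The caps are the words $x^a_{i+1}x^a_i$, and the letters $x^a_i$ with $i$ even.

The model $V$ sends $x^a_i$ to $V^a_i$, and it sends cups and caps to coevaluations, evaluations and the $p^a_i$. For $\omega$ we take $W=k^3$. Cups and caps of length two go to
\[
e_1\ot e_2+e_2\ot e_1+e_3\ot e_3\quad\text{and}\quad e^1\ot e^2+e^2\ot e^1+e^3\ot e^3,
\]
and those of length one go to $e_3$ and $e^3$. Both models satisfy the triangle identities and \eqref{eq:transposes}.

\smallskip\noindent\textbf{Case II.}
Let $V$ be a self-dual object such that $V\ot-$ is faithful, and let $q\in k^\times$ satisfy
\begin{equation}\label{eq:loop}
(q+q^{-1})(\ev\circ\coev-\id_\one)=0.
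\end{equation}
There is one letter $x$, and $xx$ is the only cup and the only cap. The model $V$ is given by $V$, $\coev$ and $\ev$. For $\omega$ we take $W=k^2$, with cup and cap
\[
e_1\ot e_2-q\,e_2\ot e_1\quad\text{and}\quad -q^{-1}e^1\ot e^2+e^2\ot e^1 .
\]
Both models satisfy the triangle identities.

\smallskip
In either case, let $F$ be the model in $\C$ with $F(u)=V(u)\ot\omega(u)$, whose cups and caps are the tensor products of those of $V$ and $\omega$. It satisfies the identities just listed. In addition, the factor $\omega$ provides $F$ with leading terms. We put $G(u)=\omega(u)^*$.

\begin{lemma}\label{lem:overlap}
Let a cup $c$ and a cap $d$ occur in a word $u$. There are a scalar $\lambda$ and a possibly empty sequence of elementary moves from $u\sm c$ to $u\sm d$, through words shorter than $u$, with the following property. For both $\Phi=F$ and $\Phi=\omega$, the composite
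\[
\Phi(u\sm c)\to\Phi(u)\to\Phi(u\sm d)
\]
is $\lambda$ times the morphism induced by this sequence.
\end{lemma}

\begin{proof}
If the occurrences are disjoint, first delete $d$ and then insert $c$. If both have length two and they share one position, the composite is the identity. If one has length one and lies inside the other, the composite is a single move of length one, by \eqref{eq:transposes}.

The occurrences can coincide only in Case II. For $\omega$ the composite is then $-(q+q^{-1})$ times the identity, and by \eqref{eq:loop} the same holds for $F$.
\end{proof}

For a word $u$, consider the complex
\begin{equation}\label{eq:syz}
\bigoplus_{c<c'}F(u\sm c\sm c')\longrightarrow\bigoplus_{c}F(u\sm c)\longrightarrow F(u).
\end{equation}
Here $c$ runs through the occurrences of cups in $u$, and $c<c'$ runs through the pairs of disjoint occurrences, ordered from left to right. The second map inserts $c$. The first is the difference of the insertions of $c'$ and of $c$. Transposing the caps of $\omega$ gives a similar complex of vector spaces
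\begin{equation}\label{eq:syz2}
\bigoplus_{d<d'}G(u\sm d\sm d')\longrightarrow\bigoplus_{d}G(u\sm d)\longrightarrow G(u).
\end{equation}
Let $\overline F(u)$ and $\overline G(u)$ be the cokernels of the last maps.

\begin{lemma}\label{lem:syz}
For every object $M$, the complex \eqref{eq:syz} tensored on the right with $M$ is exact in the middle, and the functor $\overline F(u)\ot-$ is exact. The complex \eqref{eq:syz2} is exact in the middle.
\end{lemma}

\begin{proof}
A \emph{colouring} $m$ of $u$ assigns to each position the index of a basis vector of $W$, so that $F(u)=\bigoplus_m V(u)\ot e_m$. Call $12$ the \emph{leading} colouring of a cup of length two, and $3$ that of a cup of length one. In the tensor that $\omega$ assigns to a cup, the leading colouring has a nonzero coefficient, and all other colourings that appear are lexicographically larger.

Attach a colouring of $u$ to each summand of $F(u\sm c)$ and of $F(u\sm c\sm c')$, by giving the deleted cups their leading colourings. The summands with colouring $\geq m$ then form a subcomplex. We obtain a finite filtration of \eqref{eq:syz}, which is split in each degree.

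Fix $m$, and let $c_1,\dots,c_n$ be the occurrences of cups on which $m$ is leading. They are pairwise disjoint, because the patterns $12$ and $3$ admit no overlaps. Form the tensor product, in the order given by $u$, of the complexes $[\one\to V(c_j)]$, placed in degrees $1$ and $0$, and of the objects $V(x)$ for the remaining letters. Then tensor on the right with $M$. Up to signs and nonzero scalars, the graded piece of colouring $m$ is the part of this complex in degrees $2,1,0$.

Each $\one\to V(c_j)$ is pure by Lemma \ref{lem:pure}. Let $Q_j$ be its cokernel. For every complex $K$, the morphism
\[
[\one\to V(c_j)]\ot K\longrightarrow Q_j\ot K
\]
is therefore a quasi-isomorphism. The functors $Q_j\ot-$ and $V(x)\ot-$ are exact. Working from right to left, we find that the tensor product has homology only in degree $0$, and that this homology is an exact functor of $M$.

The long exact homology sequences now show that \eqref{eq:syz} tensored with $M$ is exact in the middle. They also show that $\overline F(u)\ot-$ is an iterated extension of exact functors, hence exact.

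For \eqref{eq:syz2}, repeat the argument in vector spaces, with $k$ in place of each $V(x)$, caps in place of cups, and the basis $(e^j)$.
\end{proof}

\section{The frame algebra}\label{sec:frame}

We keep the data of \S\ref{ss:data}. In this section we construct the universal algebra over which the models $F$ and $\omega$ become isomorphic, and we show that it is a faithfully flat Galois object.

\subsection{Construction}
Concatenation of words makes $\bigoplus_uF(u)\ot G(u)$ an algebra in $\C$. The \emph{frame algebra} $B$ is its largest quotient on which, for every elementary move $f\colon u\to v$, the two morphisms
\begin{equation}\label{eq:rel}
F(u)\ot G(u)\xleftarrow{\ \id\ot\omega(f)^*\ }F(u)\ot G(v)\xrightarrow{\ F(f)\ot\id\ }F(v)\ot G(v)
\end{equation}
agree. Elementary moves are stable under adding letters on either side, so $B$ is a quotient algebra. The structure maps can be rewritten as morphisms
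\[
\gamma_u\colon F(u)\to B\ot\omega(u).
\]
These are multiplicative in $u$, and \eqref{eq:rel} says that they are natural with respect to elementary moves.

Let $H$ be the algebra obtained by the same construction in vector spaces, with $\omega$ in place of $F$. It is the coend of the forgetful functor on the monoidal category whose objects are the words and whose morphisms are the composites of the maps $\omega(f)$. Every object of this category has left and right duals. By Tannaka reconstruction \cite{Ulb}, $H$ is a Hopf algebra with bijective antipode.

Inserting the canonical element of $G(u)\ot\omega(u)$ between $F(u)$ and $G(u)$ defines a morphism of algebras
\[
\rho\colon B\to B\ot H.
\]
It is a coaction, because the coproduct of $H$ is given by the same formula.

\begin{rem}\label{rem:H}
The Hopf algebra $H$ does not depend on $\C$. In Case I it is generated by the entries of $3\times3$ matrices $h^a_i$ subject to
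\[
(h^a_i)^tJ\,h^a_{i+1}=J=h^a_{i+1}J\,(h^a_i)^t,\qquad J=\left(\begin{smallmatrix}0&1&0\\1&0&0\\0&0&1\end{smallmatrix}\right),
\]
and to the condition that the third row ($i$ odd) or the third column ($i$ even) of $h^a_i$ is $(0,0,1)$. So it depends only on the cardinality of $I$.

In Case II it is generated by the entries of a $2\times2$ matrix $h$ with $h^tCh=C$ and $hC^{-1}h^t=C^{-1}$, where $C=\left(\begin{smallmatrix}0&1\\-q&0\end{smallmatrix}\right)$. This is the usual presentation of $\mathcal O_q(SL_2)$.
\end{rem}

\subsection{Faithful flatness}

\begin{proposition}\label{prop:flat}
The functor $B\ot-$ is exact and faithful.
\end{proposition}

\begin{proof}
Define $B_l$ like $B$, but using only words of length at most $l$ and the moves between them. Then $B_0=\one$ and $B=\varinjlim B_l$. We claim that, for every object $M$ and all $l\geq1$, the sequence
\begin{equation}\label{eq:pbw}
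0\to B_{l-1}\ot M\to B_l\ot M\to\bigoplus_{|u|=l}\overline F(u)\ot M\ot\overline G(u)\to0
\end{equation}
is exact. Given this, Lemma \ref{lem:syz} and induction show that each $B_l\ot-$ is exact. Filtered colimits are exact, so $B\ot-$ is exact and $M\to B\ot M$ is a monomorphism. This proves the proposition.

For a word $u$ of length $l$, put
\[
X=F(u)\ot M,\quad X'=\bigoplus_cF(u\sm c)\ot M,\quad Y=G(u),\quad Y'=\bigoplus_dG(u\sm d),
\]
and let $\sigma\colon X'\to X$ and $\tau\colon Y'\to Y$ be the last maps of the complexes in Lemma \ref{lem:syz}. The relations \eqref{eq:rel} in which $u$ is the longer word are given by two morphisms
\[
B_{l-1}\ot M\xleftarrow{\ r_u\ }(X'\ot Y)\oplus(X\ot Y')\xrightarrow{\ s_u\ }X\ot Y .
\]
Here $s_u=(\sigma\ot\id,\ \id\ot\tau)$, and $r_u$ takes the side of each relation that lies in the shorter word.

The object $B_l\ot M$ is the pushout of $(r_u)_u$ and $\bigoplus_us_u$. The cokernel of $s_u$ is $\overline F(u)\ot M\ot\overline G(u)$. Thus \eqref{eq:pbw} is exact as soon as each $r_u$ vanishes on $\ker s_u$.

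Choose complements to the kernel and the image of the linear map $\tau$. This shows that $\ker s_u$ is the sum of three subobjects:
\[
\ker\sigma\ot Y,\qquad X\ot\ker\tau,\qquad \operatorname{im}\bigl((\id\ot\tau,\,-\sigma\ot\id)\colon X'\ot Y'\to(X'\ot Y)\oplus(X\ot Y')\bigr).
\]
We treat them in turn, omitting the factor $M$ from the notation.

By Lemma \ref{lem:syz}, $\ker\sigma$ is the image of the first map of \eqref{eq:syz}. So let $c$ and $c'$ be disjoint cups. There are two morphisms from $F(u\sm c\sm c')\ot G(u)$ to $B_{l-1}$ to compare, one passing through the word $u\sm c$ and one through $u\sm c'$. By the relations of $B_{l-1}$, both equal the morphism that passes through $F(u\sm c\sm c')\ot G(u\sm c\sm c')$. Hence $r_u$ vanishes on the first subobject. The same argument with \eqref{eq:syz2} applies to the second.

For the third, take a cup $c$ and a cap $d$, and let $g\colon u\sm c\to u\to u\sm d$ be the insertion of $c$ followed by the deletion of $d$. On the summand $F(u\sm c)\ot G(u\sm d)$ of $X'\ot Y'$, we must show that
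\[
\id\ot\omega(g)^*\qquad\text{and}\qquad F(g)\ot\id
\]
agree in $B_{l-1}$. By Lemma \ref{lem:overlap}, for both models $g$ can be replaced by the same scalar multiple of the same sequence of moves between words of length less than $l$. The relations of $B_{l-1}$, applied to one move at a time, give the required equality.
\end{proof}

\subsection{The Galois property}
For a left $B$-module $N$ and a right $B$-module $N'$ in $\C$, the morphism $\gamma_u$ followed by the action gives
\[
\gamma_u^\ell\colon F(u)\ot N\to N\ot\omega(u),\qquad \gamma_u^r\colon N'\ot F(u)\to N'\ot\omega(u).
\]

\begin{proposition}\label{prop:galois}
All $\gamma^\ell_u$ and $\gamma^r_u$ are isomorphisms, and so is
\begin{equation}\label{eq:beta}
\beta\colon B\ot B\to B\ot H,\qquad b\ot b'\mapsto b_{[0]}b'\ot b_{[1]}.
\end{equation}
\end{proposition}

\begin{proof}
By multiplicativity, the first assertion need only be proved for a letter $x$. Choose the letter $y$ such that $xy$ is a cup and $yx$ is a cap. Define $\psi$ as the composite
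\[
N\ot\omega(x)\to F(x)\ot F(y)\ot N\ot\omega(x)\to F(x)\ot N\ot\omega(y)\ot\omega(x)\to F(x)\ot N
\]
of the cup of $F$, the morphism $\gamma^\ell_y$, and the cap of $\omega$.

Naturality of $\gamma$ for the cup $xy$ reduces $\gamma^\ell_x\psi$ to one side of a triangle identity for $\omega$. Naturality for the cap $yx$ reduces $\psi\gamma^\ell_x$ to one side of a triangle identity for $F$. Hence $\psi$ is inverse to $\gamma^\ell_x$. The proof for $\gamma^r_x$ is the mirror image, using the letter $y$ such that $yx$ is a cup and $xy$ is a cap.

Tensoring preserves colimits. Therefore $B\ot B$ and $B\ot H$ are the quotients of
\[
\bigoplus_uF(u)\ot B\ot G(u)\qquad\text{and}\qquad\bigoplus_uB\ot\omega(u)\ot G(u)
\]
by the relations \eqref{eq:rel}. The isomorphisms $\gamma^\ell_u\ot G(u)$, for $N=B$, identify these two presentations because they are natural in $u$. By the definition of $\rho$, the induced isomorphism is $\beta$.
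\end{proof}

\section{From Galois objects to action Hopf algebroids}\label{sec:descent}

This section converts a Galois object into an action Hopf algebroid. It applies to any algebra $B$ in $\C$ on which a Hopf algebra $H$ with bijective antipode coacts by an algebra morphism. We write ${}_B\C$ for the category of left $B$-modules in $\C$, and $\Gamma=\Hom(\one,-)$.

\begin{theorem}\label{thm:descent}
Assume that $B\ot-$ is exact and faithful, that the map \eqref{eq:beta} is an isomorphism, and that $B$ is a projective generator of ${}_B\C$. Let $R$ be $\Gamma(B)$ with the opposite product $r\cdot r'=r'r$. Then $R$ is a braided commutative Yetter-Drinfeld algebra over $H$, and
\[
\Omega\colon\C\to\Comod(R\#H),\qquad \Omega(M)=\Gamma(B\ot M),
\]
is a monoidal equivalence.
\end{theorem}

\begin{proof}
\emph{The Yetter-Drinfeld structure.}
Since $\Gamma(B\ot H)=R\ot H$, the coaction on $B$ induces a coaction on $R$, and it satisfies \eqref{eq:A1}.

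Iterating $\beta$ gives isomorphisms $B^{\ot n}\ot B\simeq B\ot H^{\ot n}$ of right $B$-modules. Apply $\Hom_B(-,B\ot Z)$ to them, where $Z$ is a vector space. We find that every morphism $B^{\ot n}\to B\ot Z$ has the form
\begin{equation}\label{eq:unique}
b\ot\dots\ot b'\mapsto\phi(b_{[1]}\ot\dots\ot b'_{[1]})\,b_{[0]}\cdots b'_{[0]}
\end{equation}
for a unique linear map $\phi\colon H^{\ot n}\to R\ot Z$. In particular, right multiplication by $r\in R$ defines elements $h\act r\in R$ through
\begin{equation}\label{eq:MU}
b\,r=(b_{[1]}\act r)\,b_{[0]}.
\end{equation}
Clearly $1\act r=r$ and $h\act1=\varepsilon(h)1$. Repeated use of \eqref{eq:MU} gives
\begin{align*}
(b_{[1]}b'_{[1]}\act r)\,b_{[0]}b'_{[0]}&=bb'r=\bigl(b_{[1]}\act(b'_{[1]}\act r)\bigr)\,b_{[0]}b'_{[0]},\\
(b_{[1]}\act r'r)\,b_{[0]}&=br'r=(b_{[2]}\act r')(b_{[1]}\act r)\,b_{[0]}.
\end{align*}
Applying the coaction to both sides of \eqref{eq:MU} gives
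\[
(b_{[1]}\act r_{[0]})\,b_{[0]}\ot b_{[2]}r_{[1]}=(b_{[2]}\act r)_{[0]}\,b_{[0]}\ot(b_{[2]}\act r)_{[1]}b_{[1]}.
\]
By the uniqueness in \eqref{eq:unique}, these three equations say that $\act$ is an action, that $(R,\cdot)$ is an $H$-module algebra, and that \eqref{eq:A2} holds. Taking $b=r'$ in \eqref{eq:MU} gives \eqref{eq:A3}.

\smallskip\noindent\emph{The equivalence.}
The functor $B\ot-\colon\C\to{}_B\C$ is exact, faithful and left adjoint to the forgetful functor. By Beck's theorem it is comonadic. For $N\in{}_B\C$, the map $\beta\ot_BN$ is an isomorphism
\[
B\ot N\to N\ot H,\qquad b\ot n\mapsto b_{[0]}n\ot b_{[1]}.
\]
It identifies the comonad with $-\ot H$, where $B$ acts diagonally and the comonad structure comes from the coalgebra $H$. Thus $M\mapsto B\ot M$ is an equivalence from $\C$ to the category of left $B$-modules with an $H$-coaction satisfying $bn\mapsto b_{[0]}n_{[0]}\ot b_{[1]}n_{[1]}$.

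On ${}_B\C$ we have $\Gamma=\Hom_B(B,-)$. This functor preserves direct sums, and $B$ is a projective generator. So $\Gamma$ is an equivalence from ${}_B\C$ to right $R$-modules, where $n\cdot r=rn$. It commutes with $-\ot H$, and it turns the compatibility condition above into \eqref{eq:A4}. Hence $\Omega$ is an equivalence onto $\Comod(R\#H)$.

\smallskip\noindent\emph{The monoidal structure.}
We have $\Omega(\one)=R$. By \eqref{eq:MU}, the left action \eqref{eq:A5} of $R$ on $\Omega(N)$ is given by right multiplication on the factor $B$. For $L\in{}_B\C$, $f\in\Gamma(L)$ and $g\in\Omega(N)$, consider the composite
\[
\one\xrightarrow{\ g\ }B\ot N\xrightarrow{\ B\ot f\ot N\ }B\ot L\ot N\longrightarrow L\ot N .
\]
It is balanced over $R$, so it defines a right $R$-linear map
\[
\Gamma(L)\ot_R\Omega(N)\to\Gamma(L\ot N).
\]
Both sides preserve colimits in $L$, and the map is bijective for $L=B$. It is therefore bijective for all $L$.

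For $L=B\ot M$ we obtain isomorphisms $\Omega(M)\ot_R\Omega(N)\to\Omega(M\ot N)$. They are associative and unital because $B$ is. The $B$-factor of $g$ multiplies that of $f$ from the left, so they are colinear for the coaction \eqref{eq:A5}.
\end{proof}

\section{Recognising action Hopf algebroids up to Morita equivalence}\label{sec:results}

We now assemble the previous sections. Case I gives the general criterion, and Case II gives the result on quantum $SL(2)$.

\subsection{The criterion}

\begin{theorem}\label{thm:main}
For a monoidal category $\C$, the following are equivalent.
\begin{enumerate}
\item There are a Hopf algebra $H$ with bijective antipode, a braided commutative Yetter-Drinfeld algebra $R$ over $H$, and a monoidal equivalence $\C\simeq\Comod(R\#H)$.
\item $\C$ is a Grothendieck monoidal category with the resolution property.
\end{enumerate}
\end{theorem}

\begin{proof}
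Assume (2). Apply Case I to a set of representatives $p^a\colon V^a\to\one$ of all covers. The objects $V^a$ generate $\C$, because the projection $V\oplus\one\to\one$ is a cover for every rigid $V$. Let $B$ be the frame algebra. By Propositions \ref{prop:flat} and \ref{prop:galois} and Theorem \ref{thm:descent}, it remains to show that $B$ is a projective generator of ${}_B\C$.

For $x=x^a_0$, the map $\gamma^r_x$ is an isomorphism of left $B$-modules
\[
B\ot F(x)\simeq B\ot W=B^{\oplus3}.
\]
The objects $F(x^a_0)=V^a\ot W$ generate $\C$, so the modules $B\ot F(x^a_0)$ generate ${}_B\C$. Hence $B$ is a generator.

Let $\pi\colon N\to B$ be an epimorphism in ${}_B\C$. Its pullback along the unit $\one\to B$ is an epimorphism onto $\one$. By the resolution property, there is an index $a$ such that $V^a\xrightarrow{p^a}\one\to B$ factors through $\pi$. Put $x=x^a_0$. The module map
\[
B\ot(p^a\ot e^3)\colon B\ot F(x)\to B
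\]
then factors through $\pi$ as well. By naturality of $\gamma$ for the cap $x$, this map equals $(B\ot e^3)\,\gamma^r_x$, which is a split epimorphism of left $B$-modules. Hence $\pi$ splits, and $B$ is projective.

Conversely, assume (1), and take $\C=\Comod(R\#H)$ with $R\neq0$. This is a Grothendieck monoidal category by \S\ref{ss:comod}. Finite-dimensional $H$-comodules $X$ are rigid, and their double dual functor is an autoequivalence. So every surjection $X\to k$ is a cover. The exact monoidal functor $X\mapsto X\ot R$ of \S\ref{ss:comod} preserves rigid objects and covers.

Every object $M$ of $\C$ is the union of its finite-dimensional $H$-subcomodules $X$, and hence it is a quotient of the direct sum of the $X\ot R$. Given an epimorphism $M\to R$, choose a preimage of $1$, and let $X$ be the $H$-subcomodule that it generates. Then $X$ maps onto $k1$, so $X\ot R\to M\to R$ is a cover.
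\end{proof}

\begin{corollary}\label{cor:bialgebroid}
Let $(U,A)$ be a left bialgebroid that is flat as a left $A$-module via the source map. Then $U$ is Morita equivalent to an action Hopf algebroid if and only if $\Comod U$ has the resolution property. For a flat commutative Hopf algebroid, this holds if and only if the dualisable comodules generate.
\end{corollary}

\begin{proof}
By \S\ref{ss:comod}, $\Comod U$ is a Grothendieck monoidal category, so Theorem \ref{thm:main} applies. In the commutative case it is symmetric, and we use Remark \ref{rem:automatic}.
\end{proof}

\begin{rem}
The condition is not vacuous: the $\mathbb G_m$-gerbes attached to non-torsion Brauer classes in \cite{EHKV} give commutative Hopf algebroids that fail it. By the corollary, allowing $H$ and $R$ to be noncommutative does not help for these. Our results do not address Totaro's question of which stacks have the resolution property.
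\end{rem}

\subsection{Tensor categories}

\begin{theorem}\label{thm:tensor}
Let $\T$ be an essentially small rigid abelian monoidal category. There is an action Hopf algebroid $R\#H$ with a monoidal equivalence
\[
\Ind\T\simeq\Comod(R\#H).
\]
It identifies $\T$ with the comodules that are finitely generated projective as right $R$-modules.
\end{theorem}

\begin{proof}
The category $\Ind\T$ is a Grothendieck monoidal category generated by $\T$. Given an epimorphism $M\to\one$, write $M$ as a filtered colimit of objects of $\T$. One of them maps onto $\one$. The resulting epimorphism is a cover, because the double dual is an autoequivalence of $\T$. So Theorem \ref{thm:main} applies.

Objects of $\T$ are sent to rigid $R$-bimodules, which are finitely generated projective on both sides. Conversely, let $M$ be a comodule that is finitely generated projective as a right $R$-module. It is a quotient of an object of $\T$. The kernel is finitely generated over $R$, so it is a quotient of an object of $\T$ as well. Thus $M$ is the cokernel of a morphism in $\T$, and it lies in $\T$.
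\end{proof}

We call $\T$ \emph{finite} if, as a linear category, it is equivalent to the finite-dimensional modules over a finite-dimensional algebra. The unit need not be simple.

\begin{theorem}\label{thm:finite}
In Theorem \ref{thm:tensor} one can take $H=\mathcal O_q(SL_2)$ in each of the following situations:
\begin{enumerate}
\item $\T$ is finite and $q^2=-1$;
\item $k$ is algebraically closed, $\T$ is a fusion category, and $q\in k^\times$ is arbitrary.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $P$ be the direct sum of one copy of each indecomposable projective object. A tensor product with a projective factor is projective, and the dual $Q^*$ of an object $Q$ is a direct summand of $Q^*\ot Q\ot Q^*$. So duality permutes the finitely many indecomposable projectives, and $P$ is self-dual. Since $\one$ is a quotient of a sum of copies of $P$, the functor $P\ot-$ is faithful on $\C=\Ind\T$.

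In situation (1), take $V=P$. Then \eqref{eq:loop} holds because $q+q^{-1}=0$.

In situation (2), let $\delta\in k$ be the scalar $\ev\circ\coev$ for $P$, and choose $t\in k^\times$ with $\delta-t-t^{-1}=1$. Take $V=P\oplus(\one\ot k^2)$, where $k^2$ carries the self-duality of Case II with parameter $t$. Then $\ev\circ\coev=\id_\one$ for $V$, so \eqref{eq:loop} holds again.

In both situations, $V$ is a projective generator of $\C$. Let $B$ be the frame algebra of Case II. Then $B\ot F(x)$ is a projective generator of ${}_B\C$, and it is isomorphic to $B^{\oplus2}$ by Proposition \ref{prop:galois}. Hence $B$ is a projective generator. Propositions \ref{prop:flat} and \ref{prop:galois} supply the other hypotheses of Theorem \ref{thm:descent}, and $H=\mathcal O_q(SL_2)$ by Remark \ref{rem:H}.
\end{proof}

The finite-dimensional comodules over a weak Hopf algebra with bijective antipode form a rigid abelian category. The two theorems therefore give:

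\begin{corollary}
Every weak Hopf algebra with bijective antipode is Morita equivalent to an action Hopf algebroid. If it is finite-dimensional and $q^2=-1$, it is Morita equivalent to one of the form $R\#\mathcal O_q(SL_2)$.
\end{corollary}

\begin{rem}\
\begin{enumerate}
\item Some restriction on $q$ is needed in Theorem \ref{thm:finite}(1). If $H$ is cosemisimple, then taking coinvariants is exact. The unit of $\Comod(R\#H)$ is then projective, which forces a finite $\T$ to be semisimple.
\item The base algebra is large. In Theorem \ref{thm:finite}, a finite-dimensional $R$-module corresponds to a $B$-module $N$ lying in $\T$, and $F(x)\ot N\simeq N^{\oplus2}$. Let $k$ be algebraically closed and $\one$ simple. If $N\neq0$, comparing Frobenius-Perron dimensions shows that the generator $V$ is invertible. So $R$ has no nonzero finite-dimensional modules unless $\T$ is the category of vector spaces.
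\end{enumerate}
\end{rem}

\appendix

\section{Action Hopf algebroids and their comodules}

\subsection{The smash product}
We follow the conventions of \cite[\S2.1 and App.~A]{CGK}. Let $H$ be a Hopf algebra with bijective antipode. A \emph{braided commutative Yetter-Drinfeld algebra} is a left $H$-module algebra $(R,\cdot,\act)$ with a right $H$-coaction such that $1\mapsto1\ot1$ and
\begin{align}
(r\cdot r')_{[0]}\ot(r\cdot r')_{[1]}&=r_{[0]}\cdot r'_{[0]}\ot r'_{[1]}r_{[1]},\label{eq:A1}\\
(h_{(1)}\act r_{[0]})\ot h_{(2)}r_{[1]}&=(h_{(2)}\act r)_{[0]}\ot(h_{(2)}\act r)_{[1]}h_{(1)},\label{eq:A2}\\
r\cdot r'&=r'_{[0]}\cdot(r'_{[1]}\act r).\label{eq:A3}
\end{align}
The smash product $R\#H$ is then a Hopf algebroid over $R$, by \cite[Thm.~4.1]{BrzMil} and \cite[Thm.~2.1]{CGK}. As a left bialgebroid, it has source $r\mapsto r\#1$, target $r\mapsto r_{[0]}\#r_{[1]}$, and
\[
\Delta(r\#h)=(r\#h_{(1)})\ot_R(1\#h_{(2)}),\qquad\varepsilon(r\#h)=r\,\varepsilon(h).
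\]

\subsection{Comodules}\label{ss:comod}
Right comodules over a left bialgebroid $(U,A)$ carry an induced left $A$-action and form a monoidal category under $\ot_A$, with unit $A$ \cite{Boe}. Colimits are computed on the underlying modules. If $U$ is flat over $A$ via the source map, the same holds for kernels, and $\Comod U$ is a Grothendieck category. It is then a Grothendieck monoidal category, since $A$ is cyclic as a module.

The bialgebroid $R\#H$ is free over $R$ via the source map, and $M\ot_R(R\#H)=M\ot H$. A right $R\#H$-comodule is therefore a right $R$-module with a right $H$-coaction such that
\begin{equation}\label{eq:A4}
(m\cdot r)_{[0]}\ot(m\cdot r)_{[1]}=m_{[0]}\cdot r_{[0]}\ot r_{[1]}m_{[1]}.
\end{equation}
The induced left action and the coaction on a tensor product are
\begin{equation}\label{eq:A5}
r\cdot m=m_{[0]}\cdot(m_{[1]}\act r),\qquad m\ot_Rn\mapsto(m_{[0]}\ot_Rn_{[0]})\ot n_{[1]}m_{[1]}.
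\end{equation}
For $R=k$, this is the monoidal structure that we use on $H$-comodules. The functor $X\mapsto X\ot R$ from $H$-comodules to $R\#H$-comodules is exact and left adjoint to the forgetful functor. It is monoidal by means of
\[
x\ot y\ot r\mapsto(x\ot1)\ot_R(y\ot r).
\]

\begin{thebibliography}{EHKV}

\bibitem[Be]{Ber} G.~M.~Bergman, \emph{The diamond lemma for ring theory}, Adv. Math. \textbf{29} (1978), 178--218.

\bibitem[Bi]{Bic} J.~Bichon, \emph{The representation category of the quantum group of a non-degenerate bilinear form}, Comm. Algebra \textbf{31} (2003), 4831--4851.

\bibitem[B\"o]{Boe} G.~B\"ohm, \emph{Hopf algebroids}, Handbook of Algebra, vol.~6, Elsevier, 2009, 173--235.

\bibitem[BN]{BruNat} A.~Brugui\`eres and S.~Natale, \emph{Exact sequences of tensor categories}, Int. Math. Res. Not. (2011), 5644--5705.

\bibitem[BM]{BrzMil} T.~Brzezi\'nski and G.~Militaru, \emph{Bialgebroids, $\times_A$-bialgebras and duality}, J. Algebra \textbf{251} (2002), 279--294.

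\bibitem[CGK]{CGK} S.~Chemla, F.~Gavarini, and N.~Kowalzig, \emph{Duality for action bialgebroids}, arXiv preprint, November 2025.

\bibitem[DY]{DeCYam} K.~De Commer and M.~Yamashita, \emph{Tannaka-Kre\u{\i}n duality for compact quantum homogeneous spaces II}, J. reine angew. Math. \textbf{708} (2015), 143--171.

\bibitem[De]{Del} P.~Deligne, \emph{Cat\'egories tannakiennes}, The Grothendieck Festschrift, vol.~II, Birkh\"auser, 1990, 111--195.

\bibitem[DT]{DoiTak} Y.~Doi and M.~Takeuchi, \emph{Hopf-Galois extensions of algebras, the Miyashita-Ulbrich action, and Azumaya algebras}, J. Algebra \textbf{121} (1989), 488--516.

\bibitem[EHKV]{EHKV} D.~Edidin, B.~Hassett, A.~Kresch, and A.~Vistoli, \emph{Brauer groups and quotient stacks}, Amer. J. Math. \textbf{123} (2001), 761--777.

\bibitem[EO]{EtiOst} P.~Etingof and V.~Ostrik, \emph{Module categories over representations of $SL_q(2)$ and graphs}, Math. Res. Lett. \textbf{11} (2004), 103--114.

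\bibitem[Gr]{Gro} P.~Gross, \emph{Tensor generators on schemes and stacks}, Algebr. Geom. \textbf{4} (2017), 501--522.

\bibitem[Hai]{Hai} Phung Ho Hai, \emph{Tannaka-Krein duality for Hopf algebroids}, Israel J. Math. \textbf{167} (2008), 193--225.

\bibitem[Hay]{Hay} T.~Hayashi, \emph{A canonical Tannaka duality for finite semisimple tensor categories}, arXiv:math/9904073.

\bibitem[Lu]{Lu} J.-H.~Lu, \emph{Hopf algebroids and quantum groupoids}, Internat. J. Math. \textbf{7} (1996), 47--70.

\bibitem[NY]{NesYam} S.~Neshveyev and M.~Yamashita, \emph{Categorical duality for Yetter-Drinfeld algebras}, Doc. Math. \textbf{19} (2014), 1105--1139.

\bibitem[Sc]{Sch} H.-J.~Schneider, \emph{Principal homogeneous spaces for arbitrary Hopf algebras}, Israel J. Math. \textbf{72} (1990), 167--195.

\bibitem[To]{Tot} B.~Totaro, \emph{The resolution property for schemes and stacks}, J. reine angew. Math. \textbf{577} (2004), 1--22.

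\bibitem[Ul]{Ulb} K.-H.~Ulbrich, \emph{On Hopf algebras and rigid monoidal categories}, Israel J. Math. \textbf{72} (1990), 252--256.

\end{thebibliography}

\end{document}
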